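# On chains of analytic discs in strongly pseudoconvex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer a question of Krantz by showing that the Kobayashi distance of a smooth strongly pseudoconvex domain need not be realized by any finite chain of analytic discs. Using the variational method of [Pol] and [Edi], we prove that chains of $m$ discs always approximate it within $O(m^{-2})$, locally uniformly. This order is optimal.

## 1. Introduction and the main results

Let $E$ be the unit disc and let $D\subset\mathbb C^n$ be a domain. Put
$$\tilde k_D(z,w):=\inf\{\operatorname{artanh}\sigma:\ 0\le\sigma<1,\ f\in\mathcal O(E,D),\ f(0)=z,\ f(\sigma)=w\},$$
$$k^{(m)}_D(z,w):=\inf\Big\{\sum_{j=1}^m\tilde k_D(z_{j-1},z_j):\ z_0=z,\ z_m=w\Big\},\qquad k_D:=\inf_mk_D^{(m)},$$
$$\varkappa_D(z;X):=\inf\{\alpha>0:\ f\in\mathcal O(E,D),\ f(0)=z,\ \alpha f'(0)=X\}.$$
Here $\tilde k_D$ is the *Lempert function*, $k_D$ the *Kobayashi distance*, and $\varkappa_D$ the *Kobayashi–Royden metric*.

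This paper deals with the following question of Krantz (see [Nik-Pfl 2] and the discussion in [Kra, §3]).

**Problem.** Given a strongly pseudoconvex domain $D$, is there an $m$ such that $k_D=k_D^{(m)}$?

For convex domains $m=1$ works [Lem]. The infinitesimal version has a positive answer. On taut domains the derivative of $k_D^{(m)}$ is the $m$-th Kobayashi metric ([Pan], [Kob], [Nik-Pfl 2]), and these metrics stabilize at $m=2n-1$ [Nik-Pfl 1]. For recent work on $k_D^{(2)}$ near non-pseudoconvex boundary points see [Edi-Nik]. To our knowledge the Problem itself has remained open.

Throughout, strongly pseudoconvex domains are bounded and have $\mathcal C^2$ boundary. Such a domain is taut, its closed $k_D$-balls are compact, $\tilde k_D$ and $\varkappa_D$ are continuous, and the infima defining these two functions are attained (for $X\neq0$). Moreover, $k_D$ is the infimum of $\varkappa_D$-lengths of curves. See [Jar-Pfl] for these facts.

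We use the following notation:

- $z\bullet w:=\sum z_jw_j$, and $\langle z,w\rangle:=\operatorname{Re}(z\bullet\bar w)$ is the scalar product of $\mathbb R^{2n}$;
- $\nabla u:=(\partial u/\partial z_1,\dots,\partial u/\partial z_n)$;
- $f^*$ is the boundary function of a bounded holomorphic mapping $f$ on $E$;
- $\int_{\partial E}$ is the mean value over the circle;
- $C,c$ are positive constants which may change from line to line.

The answer to the Problem is negative, even if $m$ may depend on the points.

**Theorem 1.** *For every $n\ge2$ there exist a balanced strongly pseudoconvex domain $D\subset\mathbb C^n$ with $\mathcal C^\infty$ boundary, a point $w\in D$, and $c>0$ such that*
$$k_D^{(m)}(0,w)\ge k_D(0,w)+\frac c{m^2},\qquad m=1,2,\dots$$
*Moreover, no absolutely continuous curve from $0$ to $w$ has $\varkappa_D$-length $k_D(0,w)$.*

**Remark 2.** In our example $w=(t,0,\dots,0)$, where $t>0$ is any sufficiently small number, and
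$$k_D(0,w)=\int_0^t\frac{ds}{\sqrt{(1-s^2)(1-2s^2)}}.$$

No strongly pseudoconvex domain behaves worse.

**Theorem 3.** *Let $D\subset\mathbb C^n$ be strongly pseudoconvex and let $K\subset D$ be compact. Then there is a $C>0$ such that*
$$0\le k_D^{(m)}(z,w)-k_D(z,w)\le\frac C{m^2},\qquad z,w\in K,\quad m=1,2,\dots$$

Theorem 3 rests on the local semiconcavity of $\varkappa_D$. This strengthens the Lipschitz continuity known from [Nik-Pfl-Tho].

**Theorem 4.** *Let $D$ and $K$ be as in Theorem 3. There are $C,r>0$ such that for every $z\in K$ and every unit vector $X$ one can find $b,p\in\mathbb C^n$ with $|b|,|p|\le C$ and*
$$\varkappa_D(z+x;X+Y)\le\varkappa_D(z;X)+\langle b,x\rangle+\langle p,Y\rangle+C(|x|^2+|Y|^2),\qquad |x|,|Y|\le r.$$

The method comes from [Pol] and [Edi]. One perturbs an extremal disc, returns it to $D$ by a conformal change of the parameter, and obtains a bounded holomorphic multiplier from the Hahn–Banach theorem. In [Edi] the perturbations are weighted by the outer factors of the extremal. We weight them by the multiplier itself, which makes them complex tangential, like the variations of smooth discs in [Lem]. No boundary regularity of extremals is needed.

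Two further ideas are borrowed from optimal control. Zigzag minimizing sequences go back to Young [You]. The Riccati recursion in Lemma 10 is a discrete relative of the Jacobi curves of [Agr-Gam].

Theorems 4, 3, and 1 are proved in §2, §3, and §4, respectively.

**Remark 5.** We do not know whether the constant in Theorem 3 can be chosen independently of $K$.

## 2. Proof of Theorem 4

Choose a bounded neighborhood $G$ of $\bar D$ and a plurisubharmonic function $u$, of class $\mathcal C^2$ near $\bar G$, such that $D=\{z\in G:u(z)<0\}$. Constants depend only on $D$ and $K$. When necessary, we apply the lemmas to a compact neighborhood of $K$.

We need two lemmas. Both are versions, with uniform constants, of results in [Pol] and [Edi].

**Lemma 6** (cf. [Edi], Lemmas 9 and 11). *There is a $C_0>0$ with the following property. Let $g\in\mathcal O(E,G)$, $g(0)\in K$, and $u\circ g^*\le\beta$ a.e., where $0\le\beta\in L^\infty(\partial E)$. Then there is a $\psi\in\mathcal O(E,E)$ with*
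$$\psi(0)=0,\qquad\psi'(0)=\exp\Big(-C_0\int_{\partial E}\beta\Big),\qquad g\circ\psi(E)\subset D.$$
*If $\beta$ is constant, one can take $\psi(\zeta)=e^{-C_0\beta}\zeta$.*

**Lemma 7** (cf. [Edi], Theorem 1). *Let $z\in K$, $X\neq0$, and let $f\in\mathcal O(E,D)$ satisfy $f(0)=z$, $f'(0)=X/\varkappa_D(z;X)$. Then there are $\tilde f\in H^\infty(E,\mathbb C^n)$ and a function $\varrho\ge0$ such that*
$$\|\tilde f\|_\infty\le C,\qquad\operatorname{Re}\big(\tilde f(0)\bullet f'(0)\big)=1,\qquad\tilde f^*(\zeta)=\zeta\varrho(\zeta)\nabla u(f^*(\zeta))\ \text{ a.e.}$$

We first deduce the theorem.

*Proof of Theorem 4.* Put $\kappa:=\varkappa_D(z;X)$ and $\varepsilon:=|x|+|Y|$. Note that $c\le\kappa\le C$. Take $f,\tilde f$ as in Lemma 7. Choose $\alpha,\tau\in\mathbb C$ so that
$$h_0(\zeta):=x-\alpha f'(0)+\zeta\big(Y/\kappa-\tau f'(0)-\alpha f''(0)\big)$$
satisfies $\tilde f\bullet h_0=O(\zeta^2)$. This is a triangular linear system whose diagonal entries have modulus $|\tilde f(0)\bullet f'(0)|\ge1$. Hence $\alpha$ and $\tau$ are linear functions of $(x,Y)$ with bounded coefficients.

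Let $e:=f'(0)/(\tilde f(0)\bullet f'(0))$, so that $\tilde f(0)\bullet e=1$. Let $h_1$ be the Taylor polynomial of degree one of $h_0/(\tilde f\bullet e)$ at $0$, and set
$$h:=(\tilde f\bullet e)h_1-(\tilde f\bullet h_1)e.$$
Then
$$h=h_0+O(\zeta^2),\qquad\|h\|_\infty\le C\varepsilon,\qquad\tilde f\bullet h\equiv0.$$
Since $\tilde f\not\equiv0$, we have $\varrho>0$ a.e. Therefore $\nabla u(f^*)\bullet h^*=0$ a.e., and Taylor's formula gives $u(f^*+h^*)\le C\varepsilon^2$.

The mapping $g_0(\zeta):=(f+h)\big(\frac{\zeta+\alpha}{1+\bar\alpha\zeta}\big)$ satisfies
$$g_0(0)=z+x+O(\varepsilon^2),\qquad g_0'(0)=(1-\tau)(X+Y)/\kappa+O(\varepsilon^2).$$
Adding an affine mapping of size $O(\varepsilon^2)$, we get a mapping $g$ for which both equalities hold without error terms, and still $u\circ g^*\le C\varepsilon^2$. By Lemma 6,
$$\varkappa_D(z+x;X+Y)\le\frac{\kappa\,e^{C\varepsilon^2}}{|1-\tau|}\le\kappa+\kappa\operatorname{Re}\tau+C\varepsilon^2.\qquad\square$$

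It remains to prove the lemmas.

*Proof of Lemma 6.* Since $G$ is bounded, there are $r_0\in(0,1)$ and $a>0$, independent of $g$, such that $u\circ g\le-a$ for $|\zeta|\le r_0$. Let $H$ be holomorphic on $E$, with $H(0)$ real and $\operatorname{Re}H$ equal to the Poisson integral of $\beta$.

The subharmonic function $u\circ g-\operatorname{Re}H$ is non-positive on $E$ and at most $-a$ for $|\zeta|\le r_0$. Put $C_0:=a^{-1}\log(1/r_0)$ and $\Gamma(\zeta):=\zeta e^{C_0H(\zeta)}$. The maximum principle on the annulus gives
$$u\circ g\le C_0^{-1}\log|\Gamma|\qquad\text{for } r_0\le|\zeta|<1.$$
Thus $g$ maps $\Omega:=\{|\Gamma|<1\}$ into $D$.

Since $|\Gamma(\zeta)|\ge|\zeta|$, the mapping $\Gamma:\Omega\to E$ is proper. It has exactly one zero, which is simple, so it is biholomorphic. Take $\psi:=\Gamma^{-1}$. $\square$

*Proof of Lemma 7.* Consider polynomial mappings $h$ with $h(0)=0$ and $h'(0)=\tau f'(0)$, $\tau\in\mathbb R$. Put $Th:=\operatorname{Re}(\nabla u(f^*)\bullet h)$. For small $\varepsilon>0$,
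$$u(f^*+\varepsilon h)\le2\varepsilon(Th)^++C_h\varepsilon^2.$$
Lemma 6 and the extremality of $f$ give
$$(1+\varepsilon\tau)\exp\Big(-2C_0\varepsilon\int_{\partial E}(Th)^+-C_0C_h\varepsilon^2\Big)\le1.$$
Hence $\tau\le2C_0\int_{\partial E}(Th)^+$. In particular, $Th\mapsto\tau$ is a well-defined linear functional on a subspace of $L^1(\partial E,\mathbb R)$. By the Hahn–Banach theorem,
$$\tau=\int_{\partial E}\varrho\,Th\qquad\text{for some }0\le\varrho\le2C_0.$$
Taking $h=\zeta^kv$ with $k\ge2$ and $v\in\mathbb C^n$, we see that $\zeta\varrho\nabla u(f^*)$ has no Fourier coefficients of negative index. So it is the boundary function of a bounded holomorphic $\tilde f$. The choice $h=\zeta f'(0)$ gives the normalization. $\square$

## 3. Proof of Theorem 3

We begin with auxiliary results. Write $\varkappa:=\varkappa_D$. Taking $x=0$ and $Y=sX$, with small $s$ of both signs, in Theorem 4 gives $\langle p,X\rangle=\varkappa(z;X)$. Hence, by homogeneity,
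$$\varkappa(z+x;tX+Y)\le\langle p,tX+Y\rangle+t\langle b,x\rangle+Ct|x|^2+C|Y|^2/t\tag1$$
for $t>0$, $|x|\le r$, $|Y|\le rt$.

**Lemma 8.** *For every compact $K\subset D$ there are $A,r>0$ such that*
$$\Big|\tilde k_D(x,y)-\varkappa\Big(\frac{x+y}2;y-x\Big)\Big|\le A|y-x|^3,\qquad x\in K,\ |y-x|\le r.$$

*Proof of Lemma 8.* Let $x\ne y$, $z:=(x+y)/2$, and $2\sigma:=\varkappa(z;y-x)$. Take $f\in\mathcal O(E,D)$ with $f(0)=z$ and $f'(0)=(y-x)/(2\sigma)$. The remainders $R_\pm:=f(\pm\sigma)-z\mp\sigma f'(0)$ satisfy
$$R_++R_-=O(\sigma^2),\qquad R_+-R_-=O(\sigma^3).$$
So an affine correction of $f$ of size $O(\sigma^2)$ sends $-\sigma$ to $x$ and $\sigma$ to $y$. By Lemma 6,
$$\tilde k_D(x,y)\le2\operatorname{artanh}(\sigma e^{C\sigma^2})\le2\sigma+C|y-x|^3.$$

Conversely, take $f\in\mathcal O(E,D)$ and $\sigma>0$ with $f(-\sigma)=x$, $f(\sigma)=y$, and $2\operatorname{artanh}\sigma=\tilde k_D(x,y)$. Then $\sigma\le C|y-x|$ by the first part. An affine correction of size $O(\sigma^2)$ has value $z$ and derivative $(y-x)/(2\sigma)$ at $0$. Lemma 6 gives $\varkappa(z;y-x)\le2\sigma e^{C\sigma^2}$. $\square$

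Fix distinct $z,w\in K$. Put $R:=1+\max_{K\times K}k_D$ and $K_1:=\{x:k_D(x,K)\le R\}$. Choose $r$ and $A$ so that Theorem 4 and Lemma 8 hold on the closed $2r$-neighborhood of $K_1$, assumed to lie in $D$. Define
$$L(x,y):=\varkappa\Big(\frac{x+y}2;y-x\Big)+2A|y-x|^3.$$
In the range of Lemma 8,
$$\tilde k_D(x,y)+A|y-x|^3\le L(x,y)\le\tilde k_D(x,y)+3A|y-x|^3.\tag2$$

The *cost* of a polygon is the sum of $L$ over its links. Let $\mathcal L_M$ be the minimal cost of a polygon from $z$ to $w$ with at most $M$ links, with vertices in $K_1$, and with links of length at most $r$. Subdividing an almost optimal chain of discs and using (2), we get $\mathcal L_M\to k_D(z,w)$.

Take a minimizing polygon $x_0,\dots,x_{M'}$ in which consecutive vertices are distinct, and write
$$x_j-x_{j-1}=l_jX_j,\qquad|X_j|=1,\qquad y_j:=(x_{j-1}+x_j)/2.$$
By (2), $A\sum l_j^3\le\mathcal L_M-k_D(z,w)$, so $\max l_j\to0$ as $M\to\infty$. Also $k_D(z,x_j)\le\mathcal L_M<R$ for large $M$. Thus for large $M$ the inner vertices may be moved freely. The length $\Lambda:=\sum l_j$ satisfies $|z-w|\le\Lambda\le C$.

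Let $b_j,p_j$ be given by Theorem 4 at $(y_j,X_j)$, and put $q_j:=p_j+6Al_j^2X_j$. Move $x_j$ to $x_j+\varepsilon v_j$, where
$$v_0=v_{M'}=0,\qquad v_j-v_{j-1}=c_jX_j+Y_j,\qquad c_j\in\mathbb R.$$
Estimate each link by (1), with $t=l_j+\varepsilon c_j$. The resulting upper bound for the cost is exact at $\varepsilon=0$, and so it has a minimum there. Its terms of order $\varepsilon$ and $\varepsilon^2$ give
$$q_{j+1}-q_j=\tfrac12(l_jb_j+l_{j+1}b_{j+1}),\tag3$$
$$\sum_j\Big[c_j\Big\langle b_j,\frac{v_{j-1}+v_j}2\Big\rangle+Cl_j\big(|v_{j-1}|^2+|v_j|^2\big)+\frac{C|Y_j|^2}{l_j}\Big]\ge0.\tag4$$

A *block* is a set of consecutive links. To *replace* a block means to substitute for it another polygon with the same ends.

**Lemma 9.** *Let $I$ be a block of length $\lambda\le r/2$. Suppose that $|b_j-SX_j|\le\eta$ for $j\in I$, where $S$ is a symmetric operator on $\mathbb R^{2n}$. Then $I$ can be replaced by at most $2n+1$ links of total length $\lambda$, increasing the cost by at most $C\lambda^2(\eta+\lambda)$.*

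*Proof of Lemma 9.* Let $\theta$ be a real quadratic polynomial with Hessian $S$ such that $\operatorname{grad}\theta(y_j)=q_j$ for the first $j\in I$. Since $y_{j+1}-y_j=\frac12(l_jX_j+l_{j+1}X_{j+1})$, equation (3) gives
$$|p_j-\operatorname{grad}\theta(y_j)|\le C\lambda(\eta+\lambda),\qquad j\in I.$$
Consequently,
$$\varkappa(y_j;X_j)\ge\langle\operatorname{grad}\theta(y_j),X_j\rangle-C\lambda(\eta+\lambda).$$
By (1) and the symmetry of $S$, we also have
$$\varkappa(y;X_j)\le\langle\operatorname{grad}\theta(y),X_j\rangle+C\lambda(\eta+\lambda),\qquad|y-y_j|\le2\lambda.$$

By Carathéodory's theorem on convex hulls, the ends of $I$ can be joined by a polygon of length $\lambda$ with at most $2n+1$ links, each in one of the directions $X_j$, $j\in I$. The midpoint rule is exact for quadratic polynomials. Hence the old cost is at least the increment of $\theta$ minus $C\lambda^2(\eta+\lambda)$, and the new cost is at most that increment plus $C\lambda^2(\eta+\lambda)$. $\square$

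The next lemma shows that minimality supplies suitable operators $S$.

**Lemma 10.** *Let $I$ be a block of length at most $3d$, and assume that the parts of the polygon before and after $I$ have length at least $d$ each. Let $N\in\mathbb N$ satisfy $d/N\le r/2$. Then $I$ can be replaced by at most $CN$ links, increasing the cost by at most $Cd/N^2$.*

*Proof of Lemma 10.* Let $I=\{i+1,\dots,i'\}$. In (4) take $Y_j=0$ on $I$. Outside $I$ take $c_j=0$, and let $v_j$ decrease to zero linearly in arc length. Since $d\le\Lambda\le C$, we obtain, with a constant $C_1$,
$$\frac{C_1}d\big(|v_i|^2+|v_{i'}|^2\big)+\sum_{j\in I}\Big[c_j\Big\langle b_j,v_j-\frac{c_j}2X_j\Big\rangle+C_1l_j\big(|v_j|^2+c_j^2\big)\Big]\ge0.\tag5$$
Here $v_i$ and the $c_j$ are arbitrary, and $v_j=v_{j-1}+c_jX_j$.

Put $P_i(v):=C_1|v|^2/d$ and, for $j\in I$,
$$P_j(v):=\inf_{s\in\mathbb R}\Big[P_{j-1}(v-sX_j)+s\Big\langle b_j,v-\frac s2X_j\Big\rangle+C_1l_js^2\Big]+C_1l_j|v|^2.$$
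Using (5) with all coefficients after the $j$-th equal to zero, we get $P_j(v)\ge-C|v|^2/d$.

Assume inductively that $P_{j-1}(v)=\frac12\langle S_{j-1}v,v\rangle$ with $S_{j-1}$ symmetric. The expression in brackets equals
$$P_{j-1}(v)+s\langle r_j,v\rangle+a_js^2,\qquad r_j:=b_j-S_{j-1}X_j,\quad a_j:=C_1l_j-\tfrac12\langle r_j,X_j\rangle.$$
It is bounded below in $s$ for every $v$. If $r_j=0$, then $a_j=C_1l_j>0$. If $r_j\neq0$, boundedness forces $a_j>0$. So $P_j(v)=\frac12\langle S_jv,v\rangle$, where
$$S_j=S_{j-1}-\frac{r_j\otimes r_j}{2a_j}+2C_1l_j\operatorname{Id}.$$

Put $e_j:=|r_j|^2/(2a_j)$ and $\omega_j:=e_j+2C_1l_j$. Taking traces and using the lower bound for $P_{i'}$, we find
$$\sum_{j\in I}\omega_j\le C/d.$$
Clearly $\|S_j-S_{j-1}\|\le\omega_j$. Moreover, $|r_j|^2=2a_je_j\le(|r_j|+2C_1l_j)e_j$, which implies $|r_j|\le\omega_j$. Therefore, on any block $J\subset I$ with first link $j_0+1$,
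$$|b_j-S_{j_0}X_j|\le\sum_{k\in J}\omega_k,\qquad j\in J.$$

Give the $j$-th link the weight $l_j/d+d\,\omega_j$. The total weight of $I$ is at most $C$. So $I$ splits into at most $CN$ blocks, each of which is a single link or has weight at most $1/N$. Keep the single links. To each of the other blocks apply Lemma 9, with $\lambda\le d/N$ and $\eta\le1/(dN)$. Each replacement increases the cost by at most $Cd/N^3$. $\square$

*Proof of Theorem 3.* Let $m\ge m_0$, where $m_0$ is large and depends only on $D$ and $K$. Choose $\nu_0$ with $m\le2^{\nu_0}<2m$. Take $M$ so large that $\max l_j<2^{-\nu_0-4}\Lambda$. Cut the polygon at the vertices closest to the arc length positions
$$2^{-\nu}\Lambda\quad\text{and}\quad(1-2^{-\nu})\Lambda,\qquad1\le\nu\le\nu_0.$$

The two end blocks have length at most $2\Lambda/m$. By Lemma 9 with $S=0$ and $\eta=C$, each can be replaced by at most $2n+1$ links at the price $C/m^2$.

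To the two blocks lying between the cuts with indices $\nu$ and $\nu+1$, apply Lemma 10 with
$$d=2^{-\nu-2}\Lambda,\qquad N=\lceil2^{-\nu/4}m\rceil.$$
The price is at most $C2^{-\nu/2}/m^2$.

Summing over $\nu$, we obtain a polygon with at most $C_2m$ links, $C_2\in\mathbb N$, and with cost at most $\mathcal L_M+C/m^2$. All its links are in the range of (2). Letting $M\to\infty$, we conclude that
$$k_D^{(C_2m)}(z,w)\le k_D(z,w)+C/m^2,\qquad m\ge m_0.$$
The sequence $k_D^{(m)}$ is non-increasing and $\tilde k_D$ is bounded on $K\times K$, so the theorem follows. $\square$

## 4. Proof of Theorem 1

Let $n=2$. Our domain will coincide with the ellipsoids
$$B_\pm:=\{|z_1|^2+|z_2\mp z_1|^2<1\}$$
near the circles $\partial E\cdot(1,\pm1)$.

Write $\zeta=z_2/z_1$, and put
$$\varphi_\pm(\zeta):=\log(1+|\zeta\mp1|^2),\qquad\varphi_0(\zeta):=\tfrac12\log|\zeta^2-1|+\tfrac12\log(1+|\zeta|^2)+a.$$
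Take $a$ so large that $\varphi_0>0$ outside the discs $|\zeta\mp1|<\frac12$, and $\varphi_0>\varphi_\pm+1$ on their boundaries. Let $\operatorname{rmax}$ be a regularized maximum which equals $\max$ when its arguments differ by at least $1$. Define $\varphi:=\operatorname{rmax}(\varphi_0,\varphi_\pm)$ in these discs and $\varphi:=\varphi_0$ elsewhere. Then $\varphi$ is smooth and strictly subharmonic, equals $\varphi_\pm$ near $\pm1$, and is positive off $\{\pm1\}$. Set
$$\mu(z)^2:=|z_1|^2e^{\varphi(z_2/z_1)},\qquad D:=\{\mu<1\}.$$
Near $z_1=0$ we have $\mu^2=e^a|z_2^2-z_1^2|^{1/2}|z|$. So $\mu^2$ is positive, smooth, and strictly plurisubharmonic on $\mathbb C^2\setminus\{0\}$, and $D$ is a smooth balanced strongly pseudoconvex domain.

We shall use the fact that at the origin of a pseudoconvex balanced domain the Kobayashi–Royden metric equals the Minkowski function [Jar-Pfl]. In particular,
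$$|X_1|<\mu(X)=\varkappa_D(0;X)\qquad\text{for }X\notin\mathbb C(1,1)\cup\mathbb C(1,-1).\tag6$$

Fix $\delta\in(0,\frac14)$ such that $\varphi=\varphi_\pm$ for $|\zeta\mp1|\le4\delta$, and let $V_\pm:=\{|X_2\mp X_1|<\delta|X_1|\}$. Note that
$$|X_2|\ge|X|/2\qquad\text{on }V_+\cup V_-.\tag7$$

**Lemma 11.** *For $z$ near $0$ and $X\in V_\pm$ we have $\varkappa_D(z;X)=\varkappa_{B_\pm}(z;X)$.*

*Proof of Lemma 11.* We treat the sign $+$. Let $\Psi_z$ be a projective automorphism of $B_+$ with $\Psi_z(z)=0$, chosen so that $\Psi_z\to\operatorname{id}$ locally uniformly on $\mathbb C^2$ as $z\to0$. For small $z$, the vector $Y:=\Psi_z'(z)X$ satisfies $|Y_2/Y_1-1|<2\delta$. Hence $\varkappa_{B_+}(z;X)=\mu(Y)$.

Consider the disc $\lambda\mapsto\Psi_z^{-1}(\lambda Y/\mu(Y))$ in $B_+$. For $|\lambda|\le\frac12$ it stays close to $\{\mu\le\frac12\}$. For $|\lambda|>\frac12$ it lies in the cone $|\zeta-1|<4\delta$, where $B_+$ and $D$ coincide. So it lies in $D$, and $\varkappa_D(z;X)\le\mu(Y)$.

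For the converse, take a smooth function $\chi\ge0$ on the Riemann sphere with $\chi=0$ for $|\zeta-1|\le2\delta$ and $\chi=1$ for $|\zeta-1|\ge3\delta$. For a small fixed $\varepsilon>0$, the balanced domain $D':=\{\mu^2e^{-\varepsilon\chi}<1\}\supset D$ is pseudoconvex.

The points of $\bar D$ with $\mu\le\frac12$ or $|\zeta-1|\ge3\delta$ form a compact subset of $D'$. For small $z$, their images under $\Psi_z$ stay in $D'$. The remaining points of $D$ belong to $B_+$, and their images lie in $B_+\cap\{|\zeta-1|<4\delta\}\subset D$. Thus $\Psi_z(D)\subset D'$, and
$$\varkappa_D(z;X)\ge\varkappa_{D'}(0;Y)=\mu(Y).\qquad\square$$

Put $s:=\operatorname{Re}z_1$, $y:=\operatorname{Re}z_2$, and
$$F(s):=\int_0^s\frac{d\sigma}{\sqrt{(1-\sigma^2)(1-2\sigma^2)}},\qquad\alpha(s):=-\frac{s(1-s^2)F'(s)}{2(1-2s^2)},\qquad\Phi(z):=F(s)+\alpha(s)y^2.$$

**Lemma 12.** *There are a neighborhood $U\Subset D$ of $0$ and $c>0$ such that, for $z\in U$,*
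$$\varkappa_D(z;X)-d\Phi(z)X\ \ge\ \begin{cases}c|z_2|^2|X|,&X\in V_+\cup V_-,\\ c|X|,&X\notin V_+\cup V_-.\end{cases}$$

*Proof of Lemma 12.* We have $d\Phi(z)X=\operatorname{Re}(\xi\bullet X)$, where $\xi=(F'+\alpha'y^2,\ 2\alpha y)$. At the origin $\xi=(1,0)$. So the second inequality follows from (6) and the continuity of $\varkappa_D$.

In the unit ball, the norm of a covector $\eta$ dual to the Kobayashi–Royden metric at $W$ is $\big[(1-|W|^2)(|\eta|^2-|\eta\bullet W|^2)\big]^{1/2}$. Hence the squared dual norm of $d\Phi(z)$ with respect to $\varkappa_{B_\pm}$ is
$$Q_\pm(z)=\big(1-|z_1|^2-|z_2\mp z_1|^2\big)\big((\xi_1\pm\xi_2)^2+\xi_2^2-|\xi\bullet z|^2\big).$$
On the real axis $z=(s,0)$ we have
$$Q_\pm=(1-2s^2)(1-s^2)F'^2=1,\qquad\frac{\partial Q_\pm}{\partial y}=\pm\big(2s(1-s^2)F'^2+4(1-2s^2)\alpha F'\big)=0.$$
The derivatives with respect to $\operatorname{Im}z_1$ and $\operatorname{Im}z_2$ vanish there too, because $Q_\pm(\bar z)=Q_\pm(z)$.

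Since $\xi=(1+\frac32s^2-\frac12y^2,\ -sy)+O(|z|^4)$, we find
$$Q_\pm(z)=1-2y^2-2(\operatorname{Im}z_1)^2-(\operatorname{Im}z_2\mp\operatorname{Im}z_1)^2+O(|z|^3).$$
Thus the Hessian of $Q_\pm$ in the three variables transversal to the real axis is negative definite near $0$. It follows that $Q_\pm\le1-c|z_2|^2$ near $0$. Now Lemma 11 gives the first inequality. $\square$

*Proof of Theorem 1.* Let $w=(t,0)$, where $t>0$ is small. Then $\Phi(w)-\Phi(0)=F(t)\ge t$.

*Upper bound for $k_D$.* Lemma 11 and the formula for the metric of the ball give, for small $s$,
$$\varkappa_D\big((s,0);(1-s^2,\pm1)\big)=\Big(\frac{1-s^2}{1-2s^2}\Big)^{1/2}=(1-s^2)F'(s).$$
Go from $(s,0)$ to $(s+h,\ h/(1-s^2))$ and then to $(s+2h,0)$. By Lemma 8 and the continuity of $\varkappa_D$, this gives
$$k_D\big((s,0),(s+2h,0)\big)\le2hF'(s)+o(h),$$
uniformly in $s\in[0,t]$. Hence $k_D(0,w)\le F(t)$.

*Lower bound for $k_D^{(m)}$.* Take a chain of $m$ discs $f_j$ from $0$ to $w$, with Poincaré lengths $h_j$ and total length $T=\sum h_j$. We claim that
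$$T\ge F(t)+ct^3/m^2.\tag8$$
We may assume that $T\le2F(t)$.

Join the arcs $\tau\mapsto f_j(\tanh\tau)$, $0\le\tau\le h_j$, into a curve $\gamma=(\gamma_1,\gamma_2):[0,T]\to D$. Then $\varkappa_D(\gamma;\gamma')\le1$. By the Cauchy estimates, $|\gamma'|\le C$ and $|\gamma''|\le C$ on each arc. Since $t$ is small, $\gamma$ stays in $U$.

Choose $c_1>0$ so that $|X|\ge c_1$ whenever $z\in U$ and $\varkappa_D(z;X)\ge\frac12$. Put $\Delta:=1-d\Phi(\gamma)\gamma'$. Where $\varkappa_D(\gamma;\gamma')<\frac12$, Lemma 12 gives $\Delta\ge\frac12$. Elsewhere $|\gamma'|\ge c_1$, and we use Lemma 12 together with (7). In both cases,
$$\Delta\ge c|\gamma_2|^2\ \text{ everywhere},\qquad\Delta\ge c\ \text{ where }|\gamma_2'|<c_1/2.$$

Consider the $j$-th arc. If $|\gamma_2'|<c_1/2$ on all of it, then the integral of $\Delta$ over the arc is at least $ch_j\ge ch_j^3$.

Otherwise $|\gamma_2'|\ge c_1/2$ at some point of the arc. For small $t$, the derivative $\gamma_2'$ varies by at most $c_1/4$ along the arc. So $\operatorname{Re}(e^{i\vartheta}\gamma_2')\ge c_1/4$ on the whole arc, for some real $\vartheta$. The integral of $|\gamma_2|^2$ over the arc is then at least $(c_1/4)^2h_j^3/12$.

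Adding over $j$ and using Hölder's inequality, we get
$$T-F(t)=\int_0^T\Delta\,d\tau\ge c\sum_{j=1}^mh_j^3\ge\frac{cT^3}{m^2}.$$
In particular $T\ge F(t)\ge t$, and (8) follows. Therefore
$$k_D(0,w)=F(t),\qquad k_D^{(m)}(0,w)\ge k_D(0,w)+ct^3/m^2.$$

*Curves.* Suppose that an absolutely continuous curve $\gamma$ from $0$ to $w$ has $\varkappa_D$-length $F(t)$. Then it stays in $U$, and $\varkappa_D(\gamma;\gamma')=d\Phi(\gamma)\gamma'$ a.e. By Lemma 12 and (7), at almost every point where $\gamma'\ne0$ we have $\gamma_2=0$ and $\gamma_2'\neq0$. But $\gamma_2'=0$ a.e. on the set $\{\gamma_2=0\}$. Hence $\gamma'=0$ a.e., a contradiction.

*Higher dimensions.* For $(z',z'')\in\mathbb C^2\times\mathbb C^{n-2}$ and small $\varepsilon>0$, define
$$\log\mu_n^2:=\operatorname{rmax}\Big(\log\big(\mu(z')^2+|z''|^2\big),\ \log\big(\varepsilon|z'|^2+9|z''|^2\big)\Big).$$
Away from the origin, this function equals its second argument near $z'=0$ and its first argument near $z''=0$. Hence $D_n:=\{\mu_n<1\}$ is a smooth balanced strongly pseudoconvex domain, and
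$$\mu_n(z',z'')\ge\mu(z')=\mu_n(z',0).$$
So the projection $(z',z'')\mapsto(z',0)$ is a holomorphic retraction of $D_n$ onto $D\times\{0\}$. The functions $k^{(m)}$ and $k$ of $D_n$ therefore restrict to those of $D$, and the projection does not increase $\varkappa$-lengths. Both assertions pass to $D_n$. $\square$
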